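\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Lie}{\mbox{\pounds}}
\newcommand{\bnb}{\bar\nabla}
\newcommand{\bR}{\bar R}
\newcommand{\bG}{\bar\Gamma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\ff}{\mathfrak f}
\newcommand{\R}{\mathbb R}
\newcommand{\pC}{{}^{\|}C}

\title{Dilations and the characterization of bi-conformally flat\\
pseudo-Riemannian manifolds\\[1ex]
\large A proof without integrability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
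Let $P_{ab}$ and $\Pi_{ab}$ be orthogonal complementary projectors on a
pseudo-Riemannian manifold, both of rank greater than three.
Garc\'{\i}a-Parrado proved that bi-conformal flatness is equivalent to the
vanishing of two tensors $T_{abc}$ and $T^d{}_{cab}$, and also to the local
existence of the largest possible number of bi-conformal vector fields. We give a
short proof of this theorem in which no integrability condition is computed. A
maximal algebra of bi-conformal vector fields contains a dilation, and a dilation
produces the flat coordinates directly. The tensor $T_{abc}$ is just the trace-free
part of the Lie derivative of each projector along the other distribution. The
proof also covers rank three, where the characterization by the number of vector
fields had been left open.
\end{abstract}

\section{Introduction}

A conformally flat metric in dimension $m\geq4$ can be recognized by its
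curvature, since its Weyl tensor vanishes, or by its symmetries, since it has
locally $(m+1)(m+2)/2$ independent conformal Killing vectors. This paper is about
the analogous statements for a metric split as $g_{ab}=P_{ab}+\Pi_{ab}$ into
orthogonal complementary projectors of ranks $p$ and $q$, each of which may be
rescaled separately. The corresponding symmetries were introduced by
Garc\'{\i}a-Parrado and Senovilla \cite{GPS}. They are the \emph{bi-conformal
vector fields}, that is, the solutions of
\begin{equation}\label{bc}
\Lie_\xi P_{ab}=\phi P_{ab},\qquad \Lie_\xi\Pi_{ab}=\chi\Pi_{ab}.
\end{equation}
For $p,q\geq3$ the number of independent solutions is at most\footnote{This is
the value obtained by the count in \cite[Sect.~4]{GP} and stated in \cite{GPII}.
The statements in \cite{GP} misprint it as $p(p+1)/2+q(q+1)/2$.}
\[
N=\tfrac12(p+1)(p+2)+\tfrac12(q+1)(q+2).
\]

In \cite{GP}, a work later published in two parts \cite{GPI,GPII},
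Garc\'{\i}a-Parrado constructed tensors $T_{abc}$ and $T^d{}_{cab}$ from the
projectors and proved that for $p,q\geq4$ the following properties are equivalent.
\begin{enumerate}
\item[(A)] The space is \emph{bi-conformally flat}: locally $P$ and $\Pi$ are
functional multiples of flat metrics on the two factors of a product.
\item[(B)] $T_{abc}=0$ and $T^d{}_{cab}=0$.
\item[(C)] Locally there are $N$ independent bi-conformal vector fields.
\end{enumerate}
He also showed that $T_{abc}=0$ alone characterizes conformally separable spaces,
and he gave tensorial tests for one family of their leaves to be conformally flat.
His proof puts (\ref{bc}) into an explicit normal form of seven groups of
equations, counts the constraints, derives the first integrability conditions of
every group, and determines when these hold identically. This occupies
Sections~4--6 of \cite{GP}. Whether (C) implies (A) when one of the ranks is three
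is left open in \cite[Sect.~7]{GP} and again in \cite[Sect.~5.1]{GPII}.

We prove all these characterizations, and we settle the case of rank three
affirmatively. Two observations replace the long calculations. The first is that
(C) can be compared directly with (A), with no connection and no curvature. If
there are $N$ fields, a count of Taylor coefficients shows that one of them has the
form $x^a\partial_a+O(|x|^2)$. A single integration then yields the flat
coordinates. The second is that $U^aT_{abc}$, for $U$ in the kernel of $P$, is minus
the trace-free part of $\Lie_UP_{bc}$. This gives conformal separability at once.
What remains of (B) is the Weyl tensor of the leaves and one mixed curvature
component, which cancels. No lemma of \cite{GP} is assumed. The outside results we
use are Frobenius' theorem and the textbook facts of conformal geometry listed in
Section~\ref{s:def}, all of which are used in \cite{GP} as well.

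Several ingredients have precedents. Bounding a symmetry algebra by its leading
Taylor terms is standard for $G$-structures of finite type \cite{Kob,Kru}. In
parabolic geometry it is well known that a dilation in the isotropy algebra forces
the curvature to vanish \cite{KT}. One could presumably derive
(C)$\Rightarrow$(A), in rank three too, from that theory, at the cost of
constructing the normal Cartan connection and appealing to its flatness theorem
\cite{CS}. We adapt instead the Moser-type argument with which Bursztyn, Lima and
Meinrenken linearize Euler-like vector fields \cite{BLM}; Meinrenken
\cite[Sect.~2]{Mei} explains its use for normal forms. Conformally separable spaces
were characterized by umbilical foliations in \cite{Yano,PR}, and our condition on
$\Lie_UP$ is that of a conformal foliation \cite{Vai}. Tensorial tests for the
conformal flatness of the leaves of an arbitrary non-degenerate foliation are due
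to Garc\'{\i}a-Parrado \cite{GP12}, so we claim no novelty for the conclusion of
Lemma~\ref{leaf}. Finally, Proposition~\ref{mixed} is a short and complete version
of a calculation whose outcome is given in \cite[Sect.~7]{GP}.

Section~\ref{s:def} fixes the notation. Section~\ref{s:conn} recalls the tensors of
\cite{GP} and interprets them. Sections~\ref{s:dim} and \ref{s:max}, which do not
depend on Section~\ref{s:conn}, prove the bound $N$ and the equivalence of (A) and
(C). Section~\ref{s:char} proves the equivalence of (A) and (B) and collects the
results in Theorem~\ref{main}. Two examples are given in Section~\ref{s:ex}.

\section{Projectors and bi-conformal vector fields}\label{s:def}

Let $V$ be a smooth $n$-manifold with a smooth metric $g$ of any signature and
Levi-Civita connection $\nabla$. Indices are moved with $g$, and square brackets
denote antisymmetrization. For every symmetric connection we put
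\[
R^a{}_{bcd}=\partial_c\Gamma^a_{db}-\partial_d\Gamma^a_{cb}
+\Gamma^a_{rc}\Gamma^r_{db}-\Gamma^a_{rd}\Gamma^r_{cb},\qquad R_{bd}=R^a{}_{bad}.
\]
We fix smooth symmetric tensors with $P_{ab}+\Pi_{ab}=g_{ab}$ and
$P_{ar}P^r{}_b=P_{ab}$. They project onto non-degenerate distributions $\cD$ and
$\cD^\perp$ of ranks $p\geq1$ and $q=n-p\geq1$. The \emph{dual} of a statement is
obtained by exchanging $P$ with $\Pi$ and $p$ with $q$. In adapted charts Greek
indices run over $1,\dots,p$ and capital indices over $p+1,\dots,n$.

\begin{definition}
A $C^2$ vector field $\xi$ is \emph{bi-conformal} if it satisfies (\ref{bc}) for
some functions $\phi$, $\chi$. The vector space of these fields on an open set
$\cU$ is denoted by $\cG(\cU)$.
\end{definition}

Taking traces gives $\phi=\frac1pP^{ab}\Lie_\xi P_{ab}$ and
$\chi=\frac1q\Pi^{ab}\Lie_\xi\Pi_{ab}$. The space $\cG(\cU)$ does not change when
$P_{ab}$ and $\Pi_{ab}$ are multiplied by nowhere vanishing smooth functions.

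\begin{definition}
The space $(V,P,\Pi)$ is \emph{conformally separable} if each point has a chart in
which
\begin{equation}\label{sep}
P=\Xi_1(x)\,G_{\alpha\beta}(x^\gamma)\,dx^\alpha dx^\beta,\qquad
\Pi=\Xi_2(x)\,H_{AB}(x^C)\,dx^Adx^B .
\end{equation}
It is \emph{bi-conformally flat} if the charts can be chosen with
$G_{\alpha\beta}$ and $H_{AB}$ constant.
\end{definition}

Let $h$ be a metric of any signature in dimension $m\geq3$, with Levi-Civita
connection $D$. Its Schouten and Weyl tensors are
\begin{equation}\label{weyl}
S_{ab}=\frac1{m-2}\Big(R_{ab}-\frac{R\,h_{ab}}{2(m-1)}\Big),\qquad
C^d{}_{cab}=R^d{}_{cab}+2\delta^d_{[b}S_{a]c}+2h_{c[a}S_{b]}{}^d .
\end{equation}
We need three classical facts; see \cite[Ch.~1]{Sch} for the first and
\cite[\S28]{Eis} for the other two.
\begin{enumerate}
\item[(F1)] The conformal Killing vectors of a constant metric on $\R^m$ are the
fields $a+\Omega x+\lambda x+2\langle b,x\rangle x-\langle x,x\rangle b$, with
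$a,b\in\R^m$, $\lambda\in\R$ and $\Omega$ skew. They form a space of dimension
$(m+1)(m+2)/2$.
\item[(F2)] If $h=e^{2u}G$ and $u_\beta=\partial_\beta u$, then
\begin{align*}
\Gamma[h]^\alpha_{\beta\gamma}&=\Gamma[G]^\alpha_{\beta\gamma}
+\delta^\alpha_\beta u_\gamma+\delta^\alpha_\gamma u_\beta
-G_{\beta\gamma}G^{\alpha\mu}u_\mu,\\
S[h]_{\beta\gamma}&=S[G]_{\beta\gamma}-\nabla^G_\beta u_\gamma+u_\beta u_\gamma
-\tfrac12G^{\mu\nu}u_\mu u_\nu G_{\beta\gamma}.
\end{align*}
\item[(F3)] (Weyl--Schouten.) For $m\geq4$, $h$ is locally conformally flat if and
only if $C=0$. For $m=3$ one always has $C=0$, and $h$ is locally conformally flat
if and only if $D_{[a}S_{b]c}=0$.
\end{enumerate}

\section{The bi-conformal connection and its tensors}\label{s:conn}

We first recall the definitions of \cite{GP}. Put
\begin{gather*}
M_{abc}=\nabla_bP_{ac}+\nabla_cP_{ab}-\nabla_aP_{bc},\qquad
E_a=M_{abc}P^{bc},\qquad W_a=-M_{abc}\Pi^{bc},\\
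T_{abc}=M_{abc}-\frac1pE_aP_{bc}+\frac1qW_a\Pi_{bc}.
\end{gather*}
The \emph{bi-conformal connection} $\bnb$, with curvature $\bR^a{}_{bcd}$, has the
coefficients $\bG^a_{bc}=\Gamma^a_{bc}+L^a{}_{bc}$, where
\begin{equation}\label{L}
L^a{}_{bc}=\frac{E_bP^a{}_c+E_cP^a{}_b}{2p}+\frac{W_b\Pi^a{}_c+W_c\Pi^a{}_b}{2q}
+\frac12(P^a{}_r-\Pi^a{}_r)M^r{}_{bc}.
\end{equation}
Since $\nabla\Pi=-\nabla P$, duality reverses the signs of $M_{abc}$ and $T_{abc}$,
exchanges $E_a$ and $W_a$, and preserves $\bnb$. For $p\geq3$ set
$\rho_{bc}=P^d{}_r\bR^r{}_{cdb}$, $\omega_{bc}=P^r{}_s\bR^s{}_{rbc}$ and
\begin{gather}
L^0_{bc}=2\rho_{bc}-\frac2p\big(P^d{}_c\,\omega_{db}+P^d{}_b\,\omega_{dc}-\omega_{bc}\big)
+\frac{P^{rs}\rho_{rs}}{1-p}P_{bc},\qquad K_{bc}=\frac{L^0_{bc}}{2(2-p)},\label{K}\\
\tfrac12F^d{}_{cab}=P^d{}_r\bR^r{}_{cab}
-2\big(P^d{}_cK_{[ab]}+P^d{}_{[b}K_{a]c}+P_{c[a}K_{b]r}P^{rd}\big).\label{F}
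\end{gather}
For $q\geq3$ let $L^1$ and $F'$ be the duals of $L^0$ and $F$. The second tensor of
\cite{GP} is
\[
T^d{}_{cab}=F^d{}_{cab}+F'^{\,d}{}_{cab}.
\]
The upper index of $F$ lies in $\cD$ and that of $F'$ in $\cD^\perp$. Hence
$T^d{}_{cab}=0$ if and only if $F=F'=0$. The tensor $\pC^d{}_{cab}$ of \cite{GP} is
obtained by projecting all four indices of $T^d{}_{cab}$, or equivalently of
$F^d{}_{cab}$, with $P$.

\begin{lemma}\label{lie}
Let $X$ be a section of $\cD$ and $U$ a section of $\cD^\perp$. Then
\begin{gather}
U^aM_{abc}=-\Lie_UP_{bc},\qquad X^aM_{abc}=\Lie_X\Pi_{bc},\qquad
U^aW_a=X^aE_a=0,\label{M}\\
U^aT_{abc}=-\Lie_UP_{bc}+\tfrac1p\,(P^{rs}\Lie_UP_{rs})\,P_{bc}.\label{T}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $P_{ac}U^a=0$ gives $P_{ac}\nabla_bU^a=-U^a\nabla_bP_{ac}$, so
\[
\Lie_UP_{bc}=U^a\nabla_aP_{bc}+P_{ac}\nabla_bU^a+P_{ab}\nabla_cU^a=-U^aM_{abc}.
\]
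As $\cD^\perp$ is the kernel of $P$, Leibniz' rule shows that every Lie derivative
of $P$ vanishes on $\cD^\perp\times\cD^\perp$. Thus
$U^aW_a=\Pi^{bc}\Lie_UP_{bc}=0$. The rest of (\ref{M}) is dual, and (\ref{T})
follows from the definition of $T_{abc}$.
\end{proof}

\begin{lemma}\label{leaf}
If $\cD$ is integrable, then $\bnb$ restricts on each leaf to the Levi-Civita
connection $D$ of the induced metric $h$. If moreover $p\geq3$, then with all
indices tangent to the leaf
\[
K_{bc}=-S_{bc},\qquad F^d{}_{cab}=2C^d{}_{cab},\qquad \bnb_aK_{bc}=-D_aS_{bc},
\]
where $S$ and $C$ are the Schouten and Weyl tensors of $h$.
\end{lemma}

\begin{proof}
Let $X,Y,Z$ be sections of $\cD$ and $U$ a section of $\cD^\perp$. Every Lie
derivative of $\Pi$ vanishes on $\cD\times\cD$, so (\ref{M}) gives $M(Z,X,Y)=0$ and
\[
M(U,X,Y)=-(\Lie_Ug)(X,Y)=g(U,\nabla_XY+\nabla_YX)=2g(U,\nabla_XY),
\]
the last step because $[X,Y]$ lies in $\cD$. The first two terms of (\ref{L})
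vanish on $(X,Y)$. Therefore $L(X,Y)=-\Pi\nabla_XY$ and
$\bnb_XY=P\nabla_XY=D_XY$.

It follows that $\bR$ restricts to the curvature of $h$. The traces defining $\rho$
and $\omega$ run over $\cD$ only, so on the leaf $\rho$ is the Ricci tensor of $h$
and $\omega=0$. Now (\ref{K}) reads $K=-S$, and (\ref{F}) becomes the formula
(\ref{weyl}) for $C$. The last identity follows from $K=-S$ and $\bnb_XY=D_XY$.
\end{proof}

\section{Normal form and the largest dimension}\label{s:dim}

In this section $p,q\geq3$. We need to know that (\ref{bc}) has a normal form, but
we never need to compute it.

\begin{lemma}\label{flat}
If $P_{ab}$ and $\Pi_{ab}$ are constant on $\R^n$, the smooth bi-conformal vector
fields form a space $\ff_0\oplus\ff_1\oplus\ff_2$ of dimension $N$, where $\ff_k$
consists of homogeneous polynomial fields of degree $k$. The field $x^a\partial_a$
belongs to $\ff_1$.
\end{lemma}

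\begin{proof}
Take linear coordinates adapted to $\cD\oplus\cD^\perp$. The mixed components of
(\ref{bc}) say that $\partial_A\xi^\alpha=0=\partial_\alpha\xi^A$. The other
components say that $\xi^\alpha\partial_\alpha$ and $\xi^A\partial_A$ are conformal
Killing vectors of the two factors. Apply (F1).
\end{proof}

\begin{proposition}\label{count}
Let $\cU\subset V$ be open and connected. The elements of $\cG(\cU)$ are smooth and
$\dim\cG(\cU)\leq N$. If equality holds, then in any chart centred at any point
$o\in\cU$ some $\xi\in\cG(\cU)$ has the form $\xi^a=x^a+O(|x|^2)$.
\end{proposition}

\begin{proof}
After eliminating $\phi$ and $\chi$, equations (\ref{bc}) take in a chart the form
\begin{equation}\label{system}
\sigma(x)\,\partial\xi+\tau(x)\,\xi=0
\end{equation}
with smooth matrices $\sigma$ and $\tau$. The matrix $\sigma(x)$ involves only the
values of $P$ and $\Pi$ at $x$, and $\tau(x)$ is linear in their first
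derivatives. So for fixed $y$ the equation $\sigma(y)\,\partial\zeta=0$ is the
bi-conformal equation of the constant pair $P(y),\Pi(y)$, and Lemma~\ref{flat}
applies to it.

Differentiate (\ref{system}) twice. The result expresses
$\Sigma(x)\,\partial^3\xi:=\big(\sigma(x)\,\partial\,\partial_b\partial_c\xi\big)_{b,c}$
linearly in terms of $j^2\xi=(\xi,\partial\xi,\partial^2\xi)$. The linear map
$\Sigma(y)$ is injective on arrays of third derivatives. Indeed, an element of its
kernel is $\partial^3\zeta$ for a homogeneous cubic field $\zeta$. The homogeneous
quadratic expression $\sigma(y)\,\partial\zeta$ then has zero second derivatives,
so it vanishes, and $\zeta=0$ by Lemma~\ref{flat}. Multiplying by the smooth left
inverse $(\Sigma^{\mathsf T}\Sigma)^{-1}\Sigma^{\mathsf T}$ we reach the normal form
\begin{equation}\label{normal}
\partial^3\xi=\Lambda(x)\,j^2\xi
\end{equation}
with $\Lambda$ smooth. For a $C^2$ field this holds in the sense of distributions
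and the right side is continuous, so $\xi$ is $C^3$ and, by induction, smooth.
Along any curve (\ref{normal}) gives a homogeneous linear ordinary differential
equation for $j^2\xi$. Hence $\xi=0$ on $\cU$ if $j^2\xi$ vanishes at one point.

Now centre the chart at $o$, and let $\cG_k$ be the space of $\xi\in\cG(\cU)$ with
$\xi=O(|x|^k)$. We have $\cG_0=\cG(\cU)$ and $\cG_3=0$. If $\xi\in\cG_k$ has Taylor
term $\zeta$ of degree $k$, the part of degree $k-1$ in (\ref{system}) is
$\sigma(0)\,\partial\zeta=0$ (for $k=0$ this is trivially true). Thus
$\xi\mapsto\zeta$ embeds $\cG_k/\cG_{k+1}$ in the space $\ff_k$ of the pair
$P(0),\Pi(0)$. Summing over $k=0,1,2$ gives $\dim\cG(\cU)\leq N$. In case of
equality the three embeddings are onto, so $x^a\partial_a$ is the linear term of an
element of $\cG_1$.
\end{proof}

\section{Spaces with the maximal number of bi-conformal vector fields}\label{s:max}

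A single dilation is enough to produce flat coordinates.

\begin{lemma}\label{dilation}
Suppose that a smooth bi-conformal vector field has the form $\xi^a=x^a+w^a(x)$,
with $w=O(|x|^2)$, in a chart centred at $o$. Then a neighbourhood of $o$ is
bi-conformally flat.
\end{lemma}

\begin{proof}
On a small coordinate ball and for $0\leq t\leq1$, put
\[
P_t=P_{ab}(tx)\,dx^adx^b,\qquad Z_t^a(x)=t^{-2}w^a(tx).
\]
By Taylor's formula $Z_t$ is smooth up to $t=0$. At the point $tx$, the components
of $\Lie_{x^a\partial_a}P$ are those of $t\,\partial_tP_t+2P_t$ at $x$, and the
components of $\Lie_wP$ are those of $t\,\Lie_{Z_t}P_t$ at $x$. Hence
$\Lie_\xi P=\phi P$ reads
\[
t\,(\partial_tP_t+\Lie_{Z_t}P_t)=(\phi(tx)-2)\,P_t .
\]
Setting $t=0$ gives $\phi(0)=2$, so $f_t(x)=(\phi(tx)-2)/t$ is smooth up to $t=0$
as well.

Let $\psi_t$ be the flow of the time-dependent field $Z_t$, with $\psi_0$ the
identity. Since $Z_t(0)=0$, it fixes $0$ and is defined near $0$ for
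$0\leq t\leq1$. We obtain
\[
\partial_t(\psi_t^*P_t)=(f_t\circ\psi_t)\,\psi_t^*P_t,\qquad\text{so}\qquad
\psi_1^*P=\exp\Big(\int_0^1f_t\circ\psi_t\,dt\Big)\,P_{ab}(0)\,dx^adx^b .
\]
The flow depends on $\xi$ alone, so the same $\psi_1$ turns $\Pi$ into a multiple of
$\Pi_{ab}(0)\,dx^adx^b$. A linear change of coordinates adapted to the splitting at
$o$ now gives (\ref{sep}) with constant $G$ and $H$.
\end{proof}

\begin{theorem}\label{max}
Let $p,q\geq3$. A connected open set carrying $N$ independent bi-conformal vector
fields is bi-conformally flat. Conversely, each point of a bi-conformally flat space
has a connected neighbourhood carrying $N$ such fields.
\end{theorem}

\begin{proof}
For the first claim apply Proposition~\ref{count} and Lemma~\ref{dilation} at every
point. For the second, the factors $\Xi_1$, $\Xi_2$ in (\ref{sep}) do not affect the
bi-conformal fields, so Lemma~\ref{flat} provides $N$ of them.
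\end{proof}

\section{Tensorial characterization of conformally separable and bi-conformally
flat spaces}\label{s:char}

\begin{theorem}\label{separable}
For arbitrary ranks, $(V,P,\Pi)$ is conformally separable if and only if
$T_{abc}=0$.
\end{theorem}

\begin{proof}
In a chart (\ref{sep}), $\Lie_{\partial_A}P$ is a multiple of $P$. Hence
$T_{Abc}=0$ by (\ref{T}), and dually $T_{\alpha bc}=0$.

Conversely let $T_{abc}=0$. By (\ref{T}), $\Lie_UP$ is a multiple of $P$ for every
section $U$ of $\cD^\perp$. If $U'$ is another section, then
$P([U,U'],\cdot)=-(\Lie_UP)(U',\cdot)=0$. So $\cD^\perp$ is integrable, and dually
so is $\cD$. By Frobenius' theorem we may take $p$ independent first integrals
$x^\alpha$ of $\cD^\perp$ and $q$ independent first integrals $x^A$ of $\cD$,
all vanishing at a given point. Together they form a chart in which
$P=P_{\alpha\beta}\,dx^\alpha dx^\beta$ and $\Pi=\Pi_{AB}\,dx^Adx^B$. Taking
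$U=\partial_A$ gives $\partial_AP_{\alpha\beta}=\lambda_AP_{\alpha\beta}$ with smooth
functions $\lambda_A$. Integration along $t\mapsto(x^\gamma,tx^C)$ shows that
$P_{\alpha\beta}(x)=\Xi_1(x)P_{\alpha\beta}(x^\gamma,0)$. The dual argument treats
$\Pi$.
\end{proof}

Lemma~\ref{leaf} identifies the components of $F$ and $\bnb K$ along the leaves of
$\cD$. In the separable case the remaining components impose no condition.

\begin{proposition}\label{mixed}
Let $p\geq3$. In a chart (\ref{sep}), all components of $F^d{}_{cab}$ and of
$\bnb_{[a}K_{b]c}$ with at least one capital index vanish.
\end{proposition}

\begin{proof}
Absorbing a sign into $G$, write $P_{\alpha\beta}=e^{2u}G_{\alpha\beta}$. Subscripts
on $u$ denote partial derivatives. By Lemma~\ref{leaf} and its dual,
$\bG^A_{\beta\gamma}=\bG^\alpha_{BC}=0$, and $\bG^\alpha_{\beta\gamma}$ are the
Christoffel symbols of $e^{2u}G$ with the $x^A$ held fixed. By (\ref{M}),
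$E_A=-2p\,u_A$ and $M_{\alpha\beta A}=\partial_\alpha\Pi_{\beta A}=0$. Thus
$L^\alpha{}_{\beta A}=-u_A\delta^\alpha_\beta$, which cancels
$\Gamma^\alpha_{\beta A}=\frac12P^{\alpha\mu}\partial_AP_{\mu\beta}=u_A\delta^\alpha_\beta$.
The dual statement also holds, so every $\bG^a_{bc}$ with indices of both kinds is
zero.

Consequently the only components of $\bR^\alpha{}_{cab}$ with a capital index that
can be non-zero are, by (F2),
\begin{equation}\label{Rmixed}
\bR^\alpha{}_{\beta A\gamma}=-\bR^\alpha{}_{\beta\gamma A}
=\partial_A\bG^\alpha_{\beta\gamma}
=\delta^\alpha_\beta u_{A\gamma}+\delta^\alpha_\gamma u_{A\beta}
-P_{\beta\gamma}P^{\alpha\mu}u_{A\mu}.
\end{equation}
Their traces are $\omega_{A\beta}=-\omega_{\beta A}=-\rho_{A\beta}=p\,u_{A\beta}$,
while $\rho_{aB}=\omega_{AB}=0$. Then (\ref{K}) gives
$L^0_{A\beta}=(4-2p)u_{A\beta}$ and $L^0_{aB}=0$, that is,
\[
K_{A\beta}=u_{A\beta},\qquad K_{aB}=0 .
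\]
Both terms on the right of (\ref{F}) therefore vanish if $d$ or $c$ is capital, or
if $a$ and $b$ both are. For $(d,c,a,b)=(\alpha,\beta,A,\gamma)$ the subtracted term
is exactly (\ref{Rmixed}). Since $F$ is skew in $a,b$, this proves the claim for $F$.

Next, $\bnb_aK_{bC}=0$ and $\bnb_{[A}K_{B]\gamma}=\partial_{[A}u_{B]\gamma}=0$.
Finally, differentiating the second formula of (F2) with respect to $x^A$ and using
the first gives $\partial_AS_{\beta\gamma}=-D_\beta D_\gamma u_A$, where $u_A$ is
regarded as a function on the leaf. Hence
\[
\bnb_AK_{\beta\gamma}=-\partial_AS_{\beta\gamma}=D_\beta D_\gamma u_A
=\bnb_\beta K_{A\gamma}.\qedhere
\]
\end{proof}

\begin{theorem}\label{oneleaf}
Let $(V,P,\Pi)$ be conformally separable, with $p\geq3$. Then $F=\pC$. For $p\geq4$
the leaves of $\cD$ are locally conformally flat if and only if $\pC=0$. For $p=3$
one always has $\pC=0$, and the leaves are locally conformally flat if and only if
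$\bnb_{[a}L^0_{b]c}=0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{mixed} and Lemma~\ref{leaf}, the only components of $F$ and
$\bnb_{[a}K_{b]c}$ that can be non-zero are $2C^\mu{}_{\gamma\alpha\beta}$ and
$-D_{[\alpha}S_{\beta]\gamma}$. Apply (F3).
\end{proof}

We can now assemble the main result. For $p,q\geq4$ it is the theorem of \cite{GP}.

\begin{theorem}\label{main}
Let $p,q\geq3$. No connected open subset of $V$ carries more than $N$ independent
bi-conformal vector fields, and the following are equivalent.
\begin{enumerate}
\item[\rm(A)] $(V,P,\Pi)$ is bi-conformally flat.
\item[\rm(B)] $T_{abc}=0$ and $T^d{}_{cab}=0$. In addition $\bnb_{[a}L^0_{b]c}=0$ if
$p=3$, and $\bnb_{[a}L^1_{b]c}=0$ if $q=3$.
\item[\rm(C)] Each point has a connected neighbourhood carrying $N$ independent
bi-conformal vector fields.
\end{enumerate}
\end{theorem}

\begin{proof}
The bound is in Proposition~\ref{count}, and (A)$\Leftrightarrow$(C) is
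Theorem~\ref{max}. By Theorem~\ref{separable}, Theorem~\ref{oneleaf} and its dual,
(B) says that the space is conformally separable and that both families of leaves
are locally conformally flat. Clearly (A) implies this. Conversely, if it holds, the
metrics $G$ and $H$ in (\ref{sep}) are locally conformally flat. Changing the
$x^\alpha$ among themselves and the $x^A$ among themselves, and absorbing the
conformal factors into $\Xi_1$ and $\Xi_2$, we make $G$ and $H$ constant.
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}
Condition (C) has to be read locally. A product of flat tori of dimensions
$p,q\geq3$ satisfies (A) and (B). Its global bi-conformal fields lift to periodic
fields on $\R^n$. These are polynomial by Lemma~\ref{flat}, hence constant, so only
$n$ of them are independent.
\end{example}

\begin{example}
Let $V$ be the metric product of a $p$-dimensional manifold $(V_1,h)$, $p\geq3$,
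with flat $\R^4$, and take $P=h$. Then $T_{abc}=0$, and $T^d{}_{cab}$ is twice the
Weyl tensor of $h$. Thus the equivalence (A)$\Leftrightarrow$(B) contains the
Weyl--Schouten criterion as a special case. If $p=3$ and $h$ is not locally
conformally flat, then $T_{abc}$ and $T^d{}_{cab}$ both vanish although (A) and (C)
fail. The additional condition in (B) for rank three is therefore necessary.
\end{example}

\end{document}
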